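\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimbu}{\overline{dim}_B}
\DeclareMathOperator{\dimbl}{\underline{dim}_B}

\def\x{{\bf x}}
\def\L{{\mathcal L}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}

\begin{document}

\title[Short proofs for random covering sets]
{Short proofs of the hitting and intersection theorems for random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the theorems of J\"arvenp\"a\"a, J\"arvenp\"a\"a,
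Koivusalo, Li, Suomala and Xiao on how a random covering set meets a given
analytic set. Both of their settings are treated under the original hypotheses:
balls in Ahlfors regular spaces, and translated or rotated analytic sets in
tori. No percolation, dyadic decomposition or slicing theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A random covering set $E$ consists of the points that belong to infinitely many
members of a sequence of independently placed sets. Such sets go back at least
to Dvoretzky's problem on random arcs \cite{Dv}. Given a deterministic set $F$,
one would like to know whether $E$ meets $F$ and how large $E\cap F$ is.

For balls in tori, these questions were studied by Li, Shieh and Xiao
\cite{LSX}, who built on work of Khoshnevisan, Peres and Xiao \cite{KPX}, and by
Li and Suomala \cite{LS}. E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, Koivusalo, Li,
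Suomala and Xiao \cite{J} treated balls in Ahlfors regular spaces and arbitrary
analytic generating sets in tori. Their hitting theorem rests on second moment
estimates and on a theorem of Joyce and Preiss \cite{JP} about compact subsets.
To pass from hitting to dimension, they construct fractal percolation on
generalised dyadic cubes and apply Lyons' results for trees \cite{Ly}. In tori,
they use product and slicing theorems and Mattila's intersection theorem
\cite{M85}.

Hu, Li and Xiao \cite{HLX} extended the results for balls to mixing sequences of
centres, again using generalised cubes and the Joyce--Preiss theorem. Ekstr\"om
\cite{Ek} found a simple proof of the formula for the dimension of $E$ itself in
the unit cube. The work closest to our treatment of hitting is that of
E.~J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS}. They characterise the compact
subsets of $\R^d$ that are hit, by transfinite iteration of an operator and weak
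convergence of random measures, and they recover the hitting theorem of \cite{J}
in the unit cube.

\subsection{Overview of results and methods}

We prove all four main results of \cite{J}, namely Theorems 2.2, 2.4, 3.2 and
3.8 in the numbering of the arXiv version. They appear below as Theorems
\ref{hitting}, \ref{dimension}, \ref{upper} and \ref{lower}. The statements are
due to the authors of \cite{J}; the contribution of this note is to derive them
from three short lemmas.

Lemma~\ref{first} is the usual first moment bound. Since it needs no
independence, it can be applied to a single random translate of an efficient
cover of $E$. It therefore gives the upper bounds for general generating sets as
well as for balls, and replaces the product and slicing theorems.

Lemma~\ref{baire} is a hitting criterion. We apply Baire's theorem in a Polish
space parametrising $F$, so no compact subset of $F$ has to be found. The only
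probabilistic input is the second Borel--Cantelli lemma, and no variances,
ordinals or limit measures occur.

Lemma~\ref{second} turns a two-point estimate into a lower bound for dimension
by two applications of the Cauchy--Schwarz inequality. For balls, it replaces
the cubes, the percolation and the codimension argument. It also gives a short
proof of the part of Mattila's theorem that is needed, so that theorem is not
assumed. Finally, to handle rotations in the torus, we restrict the centres to a
ball instead of cutting up the generating sets. This removes the two
localisation lemmas \cite[Lemmas 3.6 and 3.7]{J}.

The textbook results we quote are stated as (F1)--(F4). The sources of
individual ideas are recorded in Remarks \ref{credit1} and \ref{credit2}.

\section{Covering by balls in metric spaces}\label{metric}

\subsection{Notation and standard facts}

Let $(X,\rho)$ be a compact metric space. We write $B(x,r)$ and $U(x,r)$ for
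closed and open balls, and $G(r)$ for the open $r$-neighbourhood of
$G\subset X$. Let $N(G,r)$ be the largest cardinality of an $r$-separated subset
of $G$. The box dimensions $\dimbl G$ and $\dimbu G$ are the lower and upper
limits of $\log N(G,r)/\log(1/r)$ as $r\to0$, and $\dimh G\le\dimbl G$. The empty
set has dimension zero. The $s$-energy of a measure $\nu$ is
\[
I_s(\nu)=\iint\rho(y,z)^{-s}\,d\nu(y)\,d\nu(z).
\]
A set is analytic if it is a continuous image of a Polish space. We use the
following facts.

\begin{itemize}
\item[(F1)] $\dimp F=\inf\{\sup_j\dimbu F_j\mid F\subset\bigcup_{j\in\N}F_j\}$;
see \cite{Tr}. This may be taken as the definition of packing dimension.

\item[(F2)] (Frostman's lemma; \cite{Ho}, \cite[Chapter 8]{M95}.) If $F\subset X$
is analytic and $0<s<\dimh F$, then some compact subset of $F$ carries a
probability measure $\nu$ with $I_s(\nu)<\infty$. Conversely, $I_s(\nu)<\infty$
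and $\nu(F)>0$ imply $\dimh F\ge s$.

\item[(F3)] (\cite[14.4, 21.10 and 29.26]{Ke}.) Analytic sets are universally
measurable, and their class is closed under countable unions and intersections
and under Borel images and preimages. If $\Omega$ is Polish and
$G\subset\Omega\times X$ is analytic, with sections $G_\omega$, then
$\{(\omega,\nu)\mid\nu(G_\omega)>0\}$ is analytic. Here $\nu$ ranges over the
Borel probability measures on $X$.
\end{itemize}

These facts give the measurability that we need, which is classical \cite{De}.
For $G$ as in (F3), the set $\{\omega\mid G_\omega\ne\emptyset\}$ is a projection
of $G$. For $s\ge0$, the set $\{\omega\mid\dimh G_\omega>s\}$ is, by (F2), the
union over rational $u>s$ of the projections of
\[
\{(\omega,\nu)\mid\nu(G_\omega)>0\text{ and }I_u(\nu)<\infty\}.
\]
As $I_u$ is lower semicontinuous, both sets are analytic. In particular,
$\omega\mapsto\dimh G_\omega$ is universally measurable.

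Now let $\mu$ be an Ahlfors $t$-regular Borel probability measure on $X$, where
$t>0$. Thus, for some constant $C_0$,
\begin{equation}\label{regular}
C_0^{-1}r^t\le\mu(B(x,r))\le C_0r^t\qquad(x\in X,\ 0<r<\diam X).
\end{equation}
Around the points of a maximal $r$-separated subset of $G$, the balls of radius
$r/3$ are disjoint subsets of $G(r)$, and those of radius $2r$ cover $G(r)$.
Hence, for small $r$ and up to constant factors,
\begin{equation}\label{volume}
\mu(G(r))\asymp r^tN(G,r).
\end{equation}

Equip $\Omega=X^\N$ with the completion $\P$ of $\mu^\N$. Given positive numbers
$r_n$ decreasing to zero, put
\[
E(\x)=\limsup_{n\to\infty}B(x_n,r_n),\qquad
\alpha=\min\Bigl\{t,\ \limsup_{n\to\infty}\frac{\log n}{-\log r_n}\Bigr\}.
\]
Then
\begin{equation}\label{exponent}
\sum_nr_n^\beta=\infty\ \text{ if }\beta<\alpha,\qquad
\sum_nr_n^\beta<\infty\ \text{ if }\beta>\alpha\text{ and }\alpha<t.
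\end{equation}
Indeed, for $0<\beta<\alpha$ the sums $\sum_{n\le N}r_n^\beta\ge Nr_N^\beta$ are
unbounded. In the second case, $r_n\le n^{-1/b}$ for any fixed
$b\in(\alpha,\beta)$ and all large $n$.

One assertion requires an extra condition on the radii. Writing
$n_k=\#\{n\mid2^{-k-1}\le r_n<2^{-k}\}$, the condition is that there are positive
integers $k_1<k_2<\cdots$ with
\begin{equation}\label{C}
\frac{k_{i+1}}{k_i}\to1\quad\text{and}\quad\frac{\log_2n_{k_i}}{k_i}\to\alpha.
\end{equation}

\subsection{Hitting probabilities and dimension of intersections}

We begin with the estimate behind all the upper bounds.

\begin{lemma}\label{first}
Let $x_1,x_2,\dots$ be random points of $X$, each with law $\mu$ but not
necessarily independent. Let $\beta>0$, and let $r_n$ be any positive numbers
with $\sum_nr_n^\beta<\infty$. For every $F\subset X$, almost surely, the set
$F\cap\limsup_nB(x_n,r_n)$ is empty if $\beta+\dimp F<t$, and has Hausdorff
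dimension at most $\beta+\dimp F-t$ otherwise.
\end{lemma}

\begin{proof}
Take $\gamma>\dimp F$ and put $s=\beta+\gamma-t$. By (F1), $F$ is covered by
countably many sets $G$ with $\dimbu G<\gamma$. For each of them, \eqref{volume}
gives $\mu(G(2r_n))\le C_Gr_n^{t-\gamma}$, so
\[
\E\sum_{n\,:\,x_n\in G(2r_n)}r_n^s\le C_G\sum_nr_n^\beta<\infty.
\]
Thus, almost surely, the sum of $r_n^s$ over the balls $B(x_n,r_n)$ that meet $G$
is finite. If $s\le0$, there are only finitely many such balls. If $s>0$, their
limsup has zero $s$-dimensional Hausdorff measure. Let $\gamma$ decrease to
$\dimp F$ along a sequence.
\end{proof}

Call $G\subset X$ \emph{thin} if $\sum_n\mu(G(r_n))<\infty$, and
\emph{$\sigma$-thin} if it is covered by countably many thin sets. Note that
$\mu(G(r_n))$ is the probability that $U(x_n,r_n)$ meets $G$.

\begin{lemma}\label{baire}
If an analytic set $F\subset X$ is not $\sigma$-thin, then
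$E(\x)\cap F\ne\emptyset$ almost surely.
\end{lemma}

\begin{proof}
Write $F=\phi(Y)$ with $Y$ Polish and $\phi$ continuous. Let $W$ be the union of
all open sets $V\subset Y$ for which $\phi(V)$ is $\sigma$-thin. Countably many of
these sets cover $W$, so $\phi(W)$ is $\sigma$-thin. Hence the closed set
$Z=Y\setminus W$ is non-empty.

Let $V$ be an open set meeting $Z$. Then $\phi(V\cap Z)$ is not thin, since
otherwise $\phi(V)\subset\phi(V\cap Z)\cup\phi(W)$ would be $\sigma$-thin and $V$
would lie in $W$. By the second Borel--Cantelli lemma, almost surely infinitely
many of the balls $U(x_n,r_n)$ meet $\phi(V\cap Z)$. Applying this to the members
of a countable base, we see that almost surely all the relatively open sets
\[
Z\cap\phi^{-1}\Bigl(\bigcup_{n\ge k}U(x_n,r_n)\Bigr),\qquad k\in\N,
\]
are dense in $Z$. By Baire's theorem they have a common point, and its image lies
in $E(\x)\cap F$.
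\end{proof}

The hitting theorem now reduces to a deterministic estimate for thin sets.

\begin{theorem}\label{hitting}
For every analytic $F\subset X$, the following hold almost surely.
\begin{itemize}
\item[(a)] If $\dimp F<t-\alpha$, then $E(\x)\cap F=\emptyset$.
\item[(b)] If $\dimh F>t-\alpha$, then $E(\x)\cap F\ne\emptyset$.
\item[(c)] If $\dimp F>t-\alpha$ and the radii satisfy \eqref{C}, then
$E(\x)\cap F\ne\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), use \eqref{exponent} and Lemma~\ref{first} with
$\alpha<\beta<t-\dimp F$.

Let $G$ be a non-empty thin set. If $\dimbl G>t-\beta$ for some $\beta<\alpha$,
then \eqref{volume} gives $\mu(G(r))\ge r^\beta$ for all small $r$, which
contradicts thinness by \eqref{exponent}. So $\dimh G\le\dimbl G\le t-\alpha$.
Therefore the set $F$ in (b) is not $\sigma$-thin, and Lemma~\ref{baire} applies.

Assume \eqref{C} and put $\delta_i=2^{-k_i-1}$. Since
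\[
n_{k_i}\,\mu(G(\delta_i))\le\sum_n\mu(G(r_n))<\infty,
\]
we have $\mu(G(\delta_i))\le\delta_i^{\alpha-o(1)}$. For
$\delta_{i+1}<r\le\delta_i$, the ratio $\log r/\log\delta_i$ tends to $1$ uniformly
as $i\to\infty$, so $\mu(G(r))\le\mu(G(\delta_i))\le r^{\alpha-o(1)}$. By
\eqref{volume}, $\dimbu G\le t-\alpha$. By (F1), the set $F$ in (c) is not
$\sigma$-thin, and Lemma~\ref{baire} applies again.
\end{proof}

The next lemma gives the lower bounds for dimension, both here and in tori. It
is valid in any compact metric space $X$ and on any probability space.

\begin{lemma}\label{second}
Let $L_1\supset L_2\supset\cdots$ be random compact subsets of $X$. For each $k$,
let $f_k\ge0$ be a bounded, jointly measurable random function on $X$ that
vanishes outside $L_k$. Suppose that there are $c,C>0$ such that
\begin{equation}\label{moments}
\E f_k(y)=1\quad\text{and}\quad\E\bigl(f_k(y)f_k(z)\bigr)\le C\rho(y,z)^{-c}
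\end{equation}
for all $k$ and all $y\ne z$. If $F\subset X$ is analytic and $0<s<\dimh F-c$,
then $\dimh(F\cap\bigcap_kL_k)\ge s$ on an event of positive probability.
\end{lemma}

\begin{proof}
By (F2), there is a probability measure $\nu$ on a compact set $K\subset F$ with
$I_{s+c}(\nu)<\infty$. In particular, $\nu$ has no atoms. Define
\[
d\nu_k=f_k\,d\nu,\qquad W_k=\frac{\nu_k(X)^2}{I_s(\nu_k)},
\]
with $W_k=0$ if $\nu_k=0$. Then $W_k\le(\diam X)^s$. By \eqref{moments} and the
Cauchy--Schwarz inequality,
\[
1=\bigl(\E\nu_k(X)\bigr)^2\le\E W_k\cdot\E I_s(\nu_k)\le CI_{s+c}(\nu)\,\E W_k.
\]
By the reverse Fatou lemma, $W=\limsup_kW_k$ has positive expectation.

Fix an outcome, and let $U_1,U_2,\dots$ be open sets covering
$K\cap\bigcap_kL_k$. By compactness, they cover $K\cap L_k$ for all large $k$.
Put $V_i=U_i\setminus\bigcup_{j<i}U_j$. For such $k$, ignoring the sets of
diameter zero, which carry no mass, we get
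\begin{align*}
\nu_k(X)^2=\Bigl(\sum_i\nu_k(V_i)\Bigr)^2
&\le\sum_i\frac{\nu_k(V_i)^2}{(\diam U_i)^s}\ \sum_i(\diam U_i)^s\\
&\le I_s(\nu_k)\sum_i(\diam U_i)^s.
\end{align*}
Hence $\sum_i(\diam U_i)^s\ge W$. So the $s$-dimensional Hausdorff measure of
$K\cap\bigcap_kL_k$ is at least $W$.
\end{proof}

\begin{theorem}\label{dimension}
For every analytic $F\subset X$, almost surely,
\[
\max\{0,\alpha+\dimh F-t\}\le\dimh(E(\x)\cap F)\le\max\{0,\alpha+\dimp F-t\}.
\]
\end{theorem}

\begin{proof}
The upper bound is trivial if $\alpha=t$. Otherwise it follows from
\eqref{exponent} and Lemma~\ref{first} as $\beta$ decreases to $\alpha$ along a
sequence.

For the lower bound, let $0<s<\alpha+\dimh F-t$. Choose $\beta<\alpha$ so that
$c=t-\beta$ satisfies $s<\dimh F-c$. We use only indices $n$ with $r_n<\diam X$.
Define
\[
\chi_n(y)=\frac{\mathbf 1_{B(x_n,r_n)}(y)}{\mu(B(y,r_n))}.
\]
Then $\E\chi_n(y)=1$ and $\chi_n\le C_0r_n^{-t}$. Also $\chi_n(y)\chi_n(z)=0$ unless
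$\rho(y,z)\le2r_n$. Therefore, with $C_1=2^cC_0$,
\begin{equation}\label{oneball}
\E\bigl(\chi_n(y)\chi_n(z)\bigr)\le C_1r_n^{-\beta}\rho(y,z)^{-c}.
\end{equation}

Starting from $f_0=1$, we construct bounded random functions $f_k$ and disjoint
deterministic finite sets $J_k\subset\N$. Given $f_{k-1}$, bounded by a
deterministic constant $M_{k-1}$, use \eqref{exponent} to choose $J_k$, disjoint
from the earlier sets, with
\[
S_k:=\sum_{n\in J_k}r_n^\beta\ge2^kM_{k-1}^2.
\]
Put
\[
g_k=\frac1{S_k}\sum_{n\in J_k}r_n^\beta\chi_n,\qquad f_k=f_{k-1}g_k,\qquad
L_k=\bigcap_{j\le k}\bigcup_{n\in J_j}B(x_n,r_n).
\]
The sets $L_k$ are compact and decreasing, $f_k$ vanishes outside $L_k$, and
$\bigcap_kL_k\subset E(\x)$.

In the expansion of $\E(g_k(y)g_k(z))$, the terms with distinct indices contribute
at most $1$ by independence. By \eqref{oneball}, the others contribute at most
$C_1S_k^{-1}\rho(y,z)^{-c}$. Since $g_k$ is independent of $f_{k-1}$, we obtain
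$\E f_k(y)=1$ and
\[
\E\bigl(f_k(y)f_k(z)\bigr)
\le\E\bigl(f_{k-1}(y)f_{k-1}(z)\bigr)+2^{-k}C_1\rho(y,z)^{-c}.
\]
Summing over $k$ gives \eqref{moments} with $C=(\diam X)^c+C_1$.

By Lemma~\ref{second}, $\dimh(E(\x)\cap F)\ge s$ with positive probability. This
event is measurable, because $\{(\x,y)\mid y\in E(\x)\cap F\}$ is analytic. It is
unaffected by changing finitely many centres, so it has probability one by
Kolmogorov's zero-one law. Let $s$ increase to $\alpha+\dimh F-t$ along a sequence.
\end{proof}

\begin{corollary}
If $F\subset X$ is analytic and its Hausdorff and packing dimensions agree, then
almost surely $\dimh(E(\x)\cap F)=\max\{0,\alpha+\dimh F-t\}$. Taking $F=X$ gives
$\dimh E(\x)=\alpha$ almost surely.
\end{corollary}

\begin{remark}\label{credit1}
a) The computation in Lemma~\ref{first} is standard; compare \cite{LSX,HLX}.

b) Baire's theorem is used to prove hitting in \cite{KPX,J,HLX}, and it is combined
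directly with the second Borel--Cantelli lemma in \cite{Ek}. A local form of the
series $\sum_n\mu(G(r_n))$ defines the hitting operator of \cite{JMS}, whose fixed
point plays the role of our set $Z$. Removing the largest negligible open set
from a parameter space is a familiar device in descriptive set theory; compare
Solecki \cite{So}.

c) The proof of Theorem~\ref{hitting}(b) shows that $\dimh F$ may be replaced
there by the modified lower box dimension, defined as in (F1) with $\dimbl$ in
place of $\dimbu$. For compact subsets of the unit cube, this is due to \cite{JMS}.

d) Lemma~\ref{second} is a form of the classical energy method, arranged so that
no limit measure is needed. Products of independent weights of mean one come from
Kahane's theory of positive martingales \cite{Ka}. Weighted averages over blocks
of generating sets have been used to estimate $\dimh E$; see \cite{Pe,FJJS}.
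\end{remark}

\section{General generating sets in tori}\label{torus}

\subsection{Notation}

Let $\Pi\colon\R^d\to\T^d=\R^d/\mathbb Z^d$ be the quotient map. It is a local
isometry, so it preserves Hausdorff dimension. Lifts of points and sets to
$[-\frac12,\frac12)^d$ are marked with a tilde. Lebesgue measure on either space
is denoted by $\L$; on $\T^d$ it satisfies \eqref{regular} with $t=d$.

We treat the two models of \cite{J} together. Let $H$ be either the trivial group
or the orthogonal group $\mathcal O(d)$, with Haar probability measure $\theta$.
Equip $\Omega=(\T^d\times H)^\N$ with the completion $\P$ of $(\L\times\theta)^\N$.
Let $A_1,A_2,\dots$ be analytic subsets of a fixed bounded subset of $\R^d$. For
$\omega=(x_n,h_n)_{n\in\N}$, put
\[
E(\omega)=\limsup_{n\to\infty}\bigl(x_n+\Pi(h_nA_n)\bigr).
\]
The set $\{(\omega,y)\mid y\in x_n+\Pi(h_nA_n)\}$ is a continuous image of
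$\Omega\times A_n$. Hence $\{(\omega,y)\mid y\in E(\omega)\cap F\}$ is analytic
whenever $F$ is, and the measurability statements following (F3) apply. By the
zero-one law, $\dimh E(\omega)$ almost surely equals a constant $s_0$. For
$H=\mathcal O(d)$, this constant is called $s_0^R$ in \cite{J}.

For $z\in\T^d$, write $\omega+z=(x_n+z,h_n)_{n\in\N}$. The map
$\omega\mapsto\omega+z$ preserves $\P$, and $E(\omega+z)=E(\omega)+z$.

\subsection{Upper bounds}

The general case follows from the case of balls.

\begin{theorem}\label{upper}
In either model, let $F\subset\T^d$ be analytic. If $s_0+\dimp F<d$, then almost
surely $E(\omega)\cap F=\emptyset$. Otherwise, almost surely,
\[
\dimh(E(\omega)\cap F)\le s_0+\dimp F-d.
\]
\end{theorem}

\begin{proof}
Fix $\beta>s_0$ and an outcome $\omega$ with $\dimh E(\omega)=s_0$. For each
$j\in\N$, cover $E(\omega)$ by balls whose radii satisfy $\sum r^\beta<2^{-j}$.
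Listing all these balls in one sequence, we get
\[
E(\omega)\subset\limsup_{n\to\infty}B(y_n,r_n),\qquad\sum_nr_n^\beta<\infty.
\]
If $z$ is uniformly distributed in $\T^d$, then so is each $y_n+z$. By
Lemma~\ref{first}, for almost every $z$ the set $E(\omega+z)\cap F$ is empty if
$\beta+\dimp F<d$, and has dimension at most $\beta+\dimp F-d$ otherwise. Under
$\P\times\L$ the law of $\omega+z$ is $\P$, so by Fubini's theorem the same holds
almost surely for $E(\omega)\cap F$. Let $\beta$ decrease to $s_0$ along a
sequence.
\end{proof}

\subsection{Lower bounds under random rotations}

From now on $H=\mathcal O(d)$. We write isometries of $\R^d$ as $g(y)=z+hy$ and
measure sets of isometries by $\L\times\theta$. Inversion,
$(z,h)\mapsto(-h^{-1}z,h^{-1})$, preserves this measure. Two facts about the
Fourier transform are needed; see \cite[Chapter 3]{M15}.

\begin{itemize}
\item[(F4)] For $0<a<d$ and a compactly supported finite measure $\lambda$ on
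$\R^d$,
\[
I_a(\lambda)=c_{a,d}\int|\widehat\lambda(\xi)|^2|\xi|^{a-d}\,d\xi,
\]
where $0<c_{a,d}<\infty$. The uniform probability measure $\sigma$ on the unit
sphere satisfies $|\widehat\sigma(\xi)|\le C_d(1+|\xi|)^{-(d-1)/2}$.
\end{itemize}

The following weak form of Mattila's theorem \cite{M85} is a second application
of Lemma~\ref{second}.

\begin{lemma}\label{motions}
Let $A,B\subset\R^d$ be bounded analytic sets, at least one of which has Hausdorff
dimension greater than $\frac12(d+1)$. If $0<s<\dimh A+\dimh B-d$, then
$\dimh(g(A)\cap B)\ge s$ for all $g$ in a set of isometries of positive measure.
\end{lemma}

\begin{proof}
Since $\dimh(g(A)\cap B)=\dimh(A\cap g^{-1}(B))$, we may assume that
$\dimh A>\frac12(d+1)$. Choose $a$ with $\frac12(d+1)<a<\dimh A$ so that $c=d-a$
satisfies $s<\dimh B-c$. Note that $0<c<\frac12(d-1)$.

Take a probability measure $\lambda$ on a compact set $K\subset A$ with
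$I_a(\lambda)<\infty$. Let $\psi_k$ be its convolution with a smooth probability
density supported in $B(0,1/k)$. Then $|\widehat\psi_k|\le|\widehat\lambda|$, and
$\psi_k$ vanishes outside $K_k=K+B(0,1/k)$.

Let $X$ be the closure of $B$, and let $Q$ be a ball containing $y-hw$ for all
$y\in X$, $w\in K_1$ and $h\in\mathcal O(d)$. Choose $g=(z,h)$ uniformly from
$Q\times\mathcal O(d)$, and set
\[
L_k=X\cap g(K_k),\qquad f_k(y)=\L(Q)\,\psi_k(g^{-1}(y))\quad(y\in X).
\]
Substituting $w=h^{-1}(y-z)$ for $z$ gives $\E f_k(y)=1$. For $y\ne y'$, the vector
$h^{-1}(y'-y)$ is uniformly distributed on the sphere of radius $|y-y'|$. The same
substitution, Plancherel's theorem and (F4) give
\begin{align*}
\E\bigl(f_k(y)f_k(y')\bigr)
&=\L(Q)\iint\psi_k(w)\,\psi_k\bigl(w+h^{-1}(y'-y)\bigr)\,dw\,d\theta(h)\\
&=\L(Q)\int|\widehat\psi_k(\xi)|^2\,\widehat\sigma\bigl(|y-y'|\xi\bigr)\,d\xi\\
&\le\L(Q)\,C_d\,c_{a,d}^{-1}\,I_a(\lambda)\,|y-y'|^{-c}.
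\end{align*}
As $\bigcap_kL_k\subset g(A)$, Lemma~\ref{second} with $F=B$ finishes the proof.
\end{proof}

It remains to transfer this to the torus.

\begin{theorem}\label{lower}
In the model with random rotations, let $F\subset\T^d$ be analytic, with
$s_0+\dimh F>d$ and $\max\{s_0,\dimh F\}>\frac12(d+1)$. Then, almost surely,
\[
\dimh(E(\omega)\cap F)\ge s_0+\dimh F-d.
\]
\end{theorem}

\begin{proof}
Let $D=U(0,\frac12)\subset\R^d$. Keeping only the centres in $D$, define the bounded
analytic set
\[
E'(\omega)=\{y\in\R^d\mid\tilde x_n\in D\text{ and }y\in\tilde x_n+h_nA_n
\text{ for infinitely many }n\}.
\]
Cover $\T^d$ by finitely many translates $z_j+\Pi(D)$. Then
\[
E(\omega)\subset\bigcup_j\bigl(z_j+\Pi(E'(\omega-z_j))\bigr).
\]
Indeed, if $y\in E(\omega)$, then infinitely many of the indices $n$ with
$y\in x_n+\Pi(h_nA_n)$ have $x_n$ in the same $z_j+\Pi(D)$. For each such $n$, a
point of $\Pi^{-1}(y-z_j)$ lies in $\widetilde{x_n-z_j}+h_nA_n$. These sets lie in
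a fixed bounded set, so one such point occurs infinitely often. Since each
$\omega-z_j$ has law $\P$, the inclusion shows that
\begin{equation}\label{large}
\{\omega\mid\dimh E'(\omega)\ge s_0\}\text{ is not a null set.}
\end{equation}

For an isometry $g=(z,h)$, let $T_g\colon\Omega\to\Omega$ act on each coordinate by
\[
(x_n,h_n)\mapsto
\begin{cases}
\bigl(\Pi(z+h\tilde x_n),\,hh_n\bigr)&\text{if }\tilde x_n\in D,\\
\bigl(\Pi(z+\tilde x_n),\,hh_n\bigr)&\text{otherwise.}
\end{cases}
\]
The map $(g,\omega)\mapsto T_g\omega$ is Borel. Each $T_g$ preserves $\P$, because
$h$ preserves Lebesgue measure on $D$, and $\L$ and $\theta$ are Haar measures. If
$\tilde x_n\in D$, the $n$th set in the definition of $E(T_g\omega)$ is
$\Pi(g(\tilde x_n+h_nA_n))$. Therefore
\begin{equation}\label{transfer}
\Pi\bigl(g(E'(\omega))\cap\widetilde F\bigr)\subset E(T_g\omega)\cap F.
\end{equation}

Fix $0<s<s_0+\dimh F-d$, and suppose that the event
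\[
\Gamma=\{\omega\mid\dimh(E(\omega)\cap F)\ge s\}
\]
is null. By Fubini's theorem, almost every $\omega$ satisfies
$T_g\omega\notin\Gamma$ for almost every $g$. By \eqref{large}, some such $\omega$
has $\dimh E'(\omega)\ge s_0$. But Lemma~\ref{motions}, applied to $E'(\omega)$ and
$\widetilde F$, together with \eqref{transfer}, gives $T_g\omega\in\Gamma$ for a set
of $g$ of positive measure. This contradiction shows that $\P(\Gamma)>0$, so
$\P(\Gamma)=1$ by the zero-one law. Let $s$ increase to $s_0+\dimh F-d$ along a
sequence.
\end{proof}

Together with Theorem~\ref{upper}, this gives \cite[Corollary 3.9]{J}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{lower}, almost surely,
\[
s_0+\dimh F-d\le\dimh(E(\omega)\cap F)\le s_0+\dimp F-d,
\]
with equality throughout when $\dimh F=\dimp F$.
\end{corollary}

\begin{remark}\label{credit2}
a) The strategy of moving a fixed realisation of $E$, and then appealing to
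Fubini's theorem and the invariance of $\P$, is taken from \cite{J}. So is the
device of rotating a ball in the torus while fixing its complement. The additions
here are the reduction to Lemma~\ref{first} and the use of the set $E'$.
Mollifying one measure and using the decay of $\widehat\sigma$, as in
Lemma~\ref{motions}, are established methods for intersection problems; see
\cite[Chapter 7]{M15}.

b) The hypothesis involving $\frac12(d+1)$ is the one assumed in \cite{J}, and we
do not remove it. It enters only through Lemma~\ref{motions}, so any improvement of
the threshold there carries over to Theorem~\ref{lower}. See \cite{PST} for recent
work on Mattila's problem in the plane. The rotations cannot be omitted from
Theorem~\ref{lower}, by \cite[Example 3.3]{J}.
\end{remark}

\end{document}
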